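\documentclass{amsbook}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\AI}{A_\infty}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\HF}{\mathrm{HF}}
\newcommand{\MF}{\mathrm{MF}}
\newcommand{\Fuk}{\mathrm{Fuk}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\fmod}{\mathrm{mod}\,}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Lotimes}{\otimes^{\mathbf{L}}}

\newtheorem{theorem}{Theorem}[chapter]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
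\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{section}{chapter}
\numberwithin{equation}{chapter}

\begin{document}

\frontmatter

\title{Noncommutative Landau-Ginzburg Models for All Strict Calabi-Yau Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\tableofcontents

\begin{abstract}
We prove a Landau-Ginzburg/Calabi-Yau correspondence for every projective Calabi-Yau variety $Z$ in the strict sense, in any dimension $n$ and over any field. The derived category of $Z$ is equivalent to the category of graded matrix factorizations of a central element $W$ of degree $n+2$ in a Koszul Calabi-Yau algebra $\cA$ of dimension $n+2$. The quotient $\cA/\langle W\rangle$ is a homogeneous coordinate ring of $Z$, so that $Z$ is an anticanonical hypersurface in a noncommutative $\bP^{n+1}$. The model comes from the Maurer-Cartan construction of Cho-Hong-Lau applied to $n+2$ line bundles, and the equivalence is their mirror functor. The equivalence also holds for singular Calabi-Yau schemes, for curves and for Fano manifolds. As an application, homological mirror symmetry for $Z$ is reduced to a generation statement and the triangle products among $n+2$ Lagrangian spheres.
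\end{abstract}

\mainmatter

\chapter{Introduction}

Homological mirror symmetry \cite{Kon} identifies the Fukaya category of one Calabi-Yau manifold with the derived category of coherent sheaves on another. The two sides are easiest to compare when they can be written in terms of a Landau-Ginzburg model, that is, a regular ring with a central element $W$. For a hypersurface $Z=\{W=0\}$ of degree $n+2$ in $\bP^{n+1}$, such a description is provided by the Landau-Ginzburg/Calabi-Yau correspondence \cite{Wit}. Its categorical form is the theorem of Orlov \cite{Orl1} that $D^b(Z)$ is the category of graded matrix factorizations of $W$. The algebra behind this description is central to the proofs of mirror symmetry for hypersurfaces by Seidel \cite{Sei1} and Sheridan \cite{She}.

Hypersurfaces are very special among Calabi-Yau varieties. Orlov's theorem has been extended to complete intersections and other zero loci by variation of GIT quotients (see for instance \cite{BFK}), but one must be given a suitable ambient space, and in general the result is not a model on a regular graded ring. Nor can a Fano ambient space be expected in general. Fano manifolds of a given dimension form finitely many families \cite{KMM}, so already a general K3 surface of large degree is not an anticanonical divisor in any of them.

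Cho, Hong and Lau \cite{CHL} proposed a construction which needs no ambient space. It starts from a finite collection $\bL$ of Lagrangians, or of objects in any $\AI$-category, and solves the weak Maurer-Cartan equation of $\bL$ with noncommuting coefficients. The output is a quiver algebra $\cA$, a central element $W$, and a functor $\cF^{\bL}$ to the category $\MF(\cA,W)$ of matrix factorizations. For elliptic orbifolds they obtained Sklyanin algebras and noncommutative conifolds. In general, however, the functor need not be an equivalence and $\cA$ need not be regular, and their compact examples all have complex dimension one.

In this paper we show that \emph{every Calabi-Yau variety in the strict sense has a noncommutative Landau-Ginzburg model of the same homological type as that of a hypersurface}, and that the construction of \cite{CHL} produces it.

The model is easy to write down. Let $Z$ be projective of dimension $n$, and take
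\[
\bL=\{\cO,\ \cO(1)[-1],\ \ldots,\ \cO(n+1)[-n-1]\}.
\]
On the symplectic side these should be a Lagrangian section and its images under monodromy, as in the work of Zaslow \cite{Zas} and Aldi-Zaslow \cite{AZ}. The quiver is an oriented cycle on the vertices $0,\ldots,n+1$. The arrows from $i$ to $i+1$ span $H^0(\cO(1))^*$, and those from $n+1$ back to $0$ span $H^0(\omega_Z(n+1))$. The relations of $\cA$ are quadratic and are dual to the multiplication of sections. The potential $W$ is a combination of cycles of length $n+2$.

\begin{theorem}[Theorem \ref{thm:main}]\label{thm:intro1}
Let $Z$ be a projective Cohen-Macaulay scheme of pure dimension $n\geq 1$ over a field $k$, with $H^0(\cO_Z)=k$ and $H^p(\cO_Z)=0$ for $0<p<n$. Let $\cO(1)$ be a sufficiently high power of an ample line bundle. Then $\cA$ is a Koszul algebra of global dimension at most $n+2$, and the mirror functor is an equivalence
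\[
\cF^{\bL}: D^b(Z)\xrightarrow{\ \simeq\ }\MF(\cA,W).
\]
\end{theorem}

This applies to all smooth curves, to complex Fano manifolds and to regular surfaces. We call $Z$ \emph{Calabi-Yau} if it satisfies the hypotheses of the theorem and $\omega_Z\cong\cO_Z$. In this case the model has all the main features of a hypersurface.

\begin{theorem}[Theorem \ref{thm:CY}]\label{thm:intro2}
Suppose that $Z$ is Calabi-Yau.
\begin{enumerate}
\item $\cA$ is a Calabi-Yau algebra of dimension $n+2$. It is the algebra of a geometric helix of period $n+2$, and hence defines a noncommutative $\bP^{n+1}$ in the sense of Bondal-Polishchuk \cite{BP}.
\item $W$ is not a zero divisor, and the center of $\cA$ is $k[W]$.
\item $\cA/\langle W\rangle$ is the homogeneous coordinate ring of $Z$ with respect to a sequence of vector bundles.
\item If $Z$ is smooth, $n\geq 3$ and $\mathrm{char}\,k=0$, then $Z$ and the ambient noncommutative space have the same deformations.
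\end{enumerate}
\end{theorem}

An important feature is that $W$ is determined up to scale by $\cA$, and so by the ordinary products on cohomology. This has the following consequence for Fukaya categories.

\begin{theorem}[Corollary \ref{cor:HMS}]\label{thm:intro3}
Let $Z$ be Calabi-Yau. Let $S_0,\ldots,S_{n+1}$ be Lagrangian spheres in a $\Z$-graded Fukaya category $\Fuk(V)$ over $k$, where $\dim V=2n$. Suppose that $\HF^*(S_i,S_j)\cong H^0(Z,\cO(j-i))$ for $i<j$, compatibly with gradings and triangle products, and that $S_0,\ldots,S_n$ split-generate. Then $D^\pi\Fuk(V)\simeq\Perf(Z)$.
\end{theorem}

In the other direction, whenever homological mirror symmetry with a Calabi-Yau mirror is known, the Fukaya category has a model of the above type for which the functor of \cite{CHL} is an equivalence (Corollary \ref{cor:known}).

Let us indicate where the difficulty lies. By Koszul duality, a proper category with a generator can always be described by a curved dg algebra, the extended mirror of \cite[Chapter 9]{CHL}. The problem is to show that this dg algebra can be replaced by an ordinary regular algebra. We do so by proving that the finite-dimensional algebra
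\[
H=\bigoplus_{0\leq i,j\leq n+1}H^*(Z,\cO(j-i))
\]
is Koszul. It is a square-zero extension of its $H^0$ part $\Lambda$ by its $H^n$ part $M$, so one has to bound the cohomology of \emph{all} derived tensor powers of $M$ over $\Lambda$. The bound does not propagate from one power to the next by itself. It does propagate when it is combined with a second bound, on the corresponding complex of sheaves on $Z$. The two bounds fit together when the number of line bundles is $n+2$.

The closest earlier work concerns curves. Artin-Tate-Van den Bergh \cite{ATV} and Bondal-Polishchuk \cite{BP} found a cubic curve inside each noncommutative plane. Chan and Nyman \cite{CN1,CN2} went beyond the noetherian case. From certain three-periodic helices of vector bundles on an elliptic curve they construct three-dimensional regular $\Z$-algebras, in which a normal family of cubic elements cuts out the algebra of the helix. Thus for $n=1$ the hypersurface picture of Theorem \ref{thm:intro2} is essentially theirs. Loginov and Orlov \cite{LO} study geometric helices under additional conditions of geometric type, such as polynomial Hilbert functions, and find only five numerical types in dimension three. As far as we know, Theorems \ref{thm:intro1} and \ref{thm:intro2} are new in every dimension $n\geq2$.

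Polishchuk \cite{Pol} proved that the infinite-dimensional algebra $\bigoplus_{j\in\Z}H^*(Z,\cO(j))$ has, up to equivalence and rescaling, a unique nontrivial $\AI$-structure preserving the index $j$. Bai and Haney \cite{BH} recently applied this to mirror symmetry. Theorem \ref{thm:intro3} is a finite counterpart of his result, which uses only $n+2$ objects and needs no chain-level action of the monodromy. His proof also estimates derived tensor powers of top cohomology. There the powers reproduce the same module up to shift, which is no longer true for finitely many line bundles. We also use Kawamata's resolution of the diagonal \cite{Kaw}, curved Koszul duality \cite{Pos,Dyc,Tu}, and Seidel's natural transformation associated to a directed subalgebra \cite{Sei2}.

We point out two limitations. First, $\cA$ has exponential growth in general and is then not noetherian (Example \ref{ex:elliptic}). Regularity is meant in the homological sense, and we do not address coherence. Second, the vanishing of $H^p(\cO_Z)$ excludes abelian varieties of dimension at least two and hyperk\"ahler varieties of dimension at least four.

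The paper is organized as follows. Chapter \ref{ch:cycle} carries out the construction of \cite{CHL} for a cycle of objects and reduces the equivalence to Koszulity. Chapter \ref{ch:koszul} proves Koszulity and Theorem \ref{thm:intro1}. Calabi-Yau varieties are treated in Chapter \ref{ch:CY}, and Fukaya categories in Chapter \ref{ch:Fuk}.

\chapter{Mirror construction from a cycle of objects}\label{ch:cycle}

In this chapter we specialize the construction of \cite[Chapter 6]{CHL} to collections for which the Maurer-Cartan equation has only two terms. The construction is algebraic and applies equally to sheaves and to Lagrangians.

Throughout the paper $k$ is a field, $n\geq1$, and
\[
N=n+1,\qquad d=n+2.
\]
All $\AI$-categories are $k$-linear, $\Z$-graded and uncurved. We replace them by strictly unital minimal models \cite{Kel,LH}, so that $m_1=0$, and we follow the sign conventions of \cite{CHL}. Paths in a quiver are composed from right to left. We write $\Hom^q(U,U')=\Hom(U,U'[q])$.

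\section{Cycles and their Maurer-Cartan equation}

\begin{definition}\label{def:cycle}
Let $E_0,\ldots,E_N$ be objects such that $\Hom^*(E_i,E_j)$ is finite-dimensional, is concentrated in degree $0$ for $i<j$ and in degree $n$ for $i>j$, and equals $k\cdot\one\oplus\Hom^n(E_i,E_i)$ for $i=j$. Then $\bL=\{L_i=E_i[-i]\}$ is called a \emph{cycle}.
\end{definition}

Let $H=\bigoplus_{i,j}\Hom^*(L_i,L_j)$. It is an algebra over $k^\oplus=ke_0\oplus\cdots\oplus ke_N$, where $e_i=\one_{L_i}$. In this chapter tensor products are taken over $k^\oplus$. An element of $\Hom^{rn}(E_i,E_j)$, where $r\in\{0,1\}$, has degree $j-i+rn$ as a morphism from $L_i$ to $L_j$. We define its \emph{weight} to be $j-i+rd$. This gives a decomposition $H=H_0\oplus\cdots\oplus H_d$ with $H_0=k^\oplus$.

\begin{lemma}\label{lem:weight}
The operation $m_l$ vanishes on $H$ unless $l=2+sn$ for an integer $s\geq0$. In that case it lowers the total weight by $sd$.
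\end{lemma}

\begin{proof}
A composable sequence of homogeneous morphisms from $L_i$ to $L_j$ has total weight $j-i+\rho d$ and total degree $j-i+\rho n$ for some $\rho$. If the output has weight $j-i+rd$, then $\rho n+2-l=rn$. Take $s=\rho-r$, which is non-negative since $l\geq 2$.
\end{proof}

In particular the product on $H$ preserves weights. Choose a basis $\{X_e\}$ of $H_1$ compatible with the idempotents, and let $Q$ be the quiver with an arrow $x_e$ for each $X_e$. Every arrow goes from $i$ to $i+1$ modulo $d$. We call the arrows from $N$ to $0$ \emph{closing arrows}. Put $\deg x_e=1-\deg X_e$. This is $2$ for the closing arrows and $0$ for the others, and $b=\sum_e x_eX_e$ has degree one.

By Lemma \ref{lem:weight}, $m_{2+sn}(b,\ldots,b)$ takes values in weight $2-2s$. Hence
\begin{equation}\label{eq:MC}
m(e^b)=m_2(b,b)+m_d(b,\ldots,b)=\sum_f P_fX_f+\sum_i W_i\one_{L_i},
\end{equation}
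where $\{X_f\}$ is a basis of $H_2$, each $P_f\in kQ$ is quadratic, and $W_i$ is a combination of cycles of length $d$ at the vertex $i$.

\begin{definition}
The \emph{mirror} of $\bL$ is the pair
\[
\cA=kQ/\langle P_f\rangle,\qquad W=\sum_i W_i\in\cA .
\]
\end{definition}

The algebra $\cA$ is graded by path length, which we again call weight, and also by the cohomological degree $\deg$. Each cohomological degree is finite-dimensional. The potential $W$ has weight $d$ and degree $2$. It is central by \cite[Theorem 6.6]{CHL}: over $\cA$ the $\AI$-relation for $b$ reduces to $\sum_e(Wx_e-x_eW)X_e=0$.

We denote by $\MF(\cA,W)$ the dg category of finitely generated projective left $\cA$-modules, graded by cohomological degree, with an endomorphism $\delta$ of degree one such that $\delta^2=W$. Every such module has the form $\cA\otimes P$ for a finite-dimensional graded $k^\oplus$-module $P$. When $\cA$ is the smash product of a polynomial ring with $\Z/d$, this is Orlov's category of graded matrix factorizations; see \cite[Chapter 7]{CHL}.

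\section{The mirror functor for a Koszul cycle}

For an object $U$ with $\Hom^*(\bL,U)$ finite-dimensional, the mirror functor of \cite{CHL} is given by
\[
\cF^{\bL}(U)=\Big(\cA\otimes\Hom^*(\bL,U),\ \pm\sum_l m_{l}(b,\ldots,b,-)\Big).
\]
It depends only on the Yoneda module of $U$. So it factors through the dg category $\fmod H$ of finite-dimensional strictly unital $\AI$-modules over $H$, and we write $\cF$ for the resulting functor on $\fmod H$.

Recall that the weight-graded associative algebra $H$ is \emph{Koszul} if $\Ext^p_H(k^\oplus,k^\oplus)$ is concentrated in weight $p$ for every $p$. In that case $H$ is quadratic and $\cA$ is its quadratic dual. Moreover $\cA$ is Koszul, it is the opposite of the Yoneda algebra $\Ext^*_H(k^\oplus,k^\oplus)$ of the right module $k^\oplus$, and its global dimension is the top weight of $H$ \cite[Section 2]{BGS}.

The next proposition is a form of curved Koszul duality; compare \cite{Pos,Dyc,Tu}. We include a proof because $\cA$ need not be noetherian.

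\begin{prop}\label{prop:duality}
If $H$ is Koszul, then $\cF:\fmod H\to\MF(\cA,W)$ is a quasi-equivalence. The underlying complex of a module $P$ is recovered as $k^\oplus\otimes_{\cA}\cF(P)$.
\end{prop}

\begin{proof}
The last statement follows from the definition. Let $C$ be the path algebra with one arrow for each element $X$ of a homogeneous basis of $\bigoplus_{w>0}H_w$. This arrow has degree $1-\deg X$ and the same weight as $X$, and we complete $C$ with respect to weight. Dualizing the $\AI$-operations gives a derivation $\partial$ of degree one and an element $h$ of degree two, the coefficient of the unit. They satisfy $\partial h=0$ and $\partial^2=[h,-]$. This is the extended mirror of \cite[Chapter 9]{CHL}.

The definition of $\fmod H$ can be restated in terms of $C$. A module structure on $P$ is an operator $\nabla$ of degree one on $C\otimes P$ which satisfies the Leibniz rule and $\nabla^2=h$. The morphism complexes consist of $C$-linear maps. Let $\pi:C\to\cA$ be the surjection which kills the arrows of weight greater than one. By \eqref{eq:MC} we have $\pi\partial=0$ and $\pi(h)=W$, and $\cF$ is base change along $\pi$.

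By Lemma \ref{lem:weight}, $\partial$ is the sum of a weight-preserving part $\partial_0$, dual to $m_2$, and terms which raise the weight. The complex $(C_w,\partial_0)$ is dual to the normalized bar complex, so it computes the weight $w$ part of $\Ext^*_H(k^\oplus,k^\oplus)$. Koszulity therefore says that $\pi:(C_w,\partial_0)\to\cA_w$ is a quasi-isomorphism. Writing $J=\ker\pi=\prod_w J_w$, we see that each $(J_w,\partial_0)$ is acyclic. Also $J_0=J_1=0$.

For modules $P$ and $P'$, the map which $\cF$ induces on morphism complexes is surjective, with kernel $\Hom_{k^\oplus}(P,J\otimes P')$. This kernel is complete for the weight filtration. Its graded pieces are the complexes $\Hom_{k^\oplus}(P,J_w\otimes P')$, which are acyclic. Hence the kernel is acyclic, and $\cF$ is fully faithful on cohomology.

Now let $(\cA\otimes P,\delta)$ be a matrix factorization. Lift $\delta$ to an operator $\nabla$ of degree one on $C\otimes P$ satisfying the Leibniz rule. Then $\rho=\nabla^2-h$ is $C$-linear, takes values in $J\otimes P$, and commutes with $\nabla$. Its component $\rho_w$ of lowest weight is thus a cocycle in $\Hom_{k^\oplus}(P,J_w\otimes P)$, where $w\geq2$. So $\rho_w$ is the coboundary of an element $\eta$ of degree one. Replacing $\nabla$ by $\nabla-\eta$ raises the lowest weight of $\rho$ and leaves $\delta$ unchanged. These corrections converge to a module structure on $P$ which lifts $\delta$.
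\end{proof}

\begin{lemma}\label{lem:nonzero}
Suppose that $H$ is Koszul and that $E_N$ lies in the thick subcategory generated by $E_0,\ldots,E_n$. Then $W\neq0$.
\end{lemma}

\begin{proof}
If $W=0$, then $\cA e_N$ with $\delta=0$ is a matrix factorization. By Proposition \ref{prop:duality} there is a module which vanishes on $E_0,\ldots,E_n$ and is one-dimensional on $E_N$. This contradicts the hypothesis.
\end{proof}

\chapter{Line bundles and the Koszul theorem}\label{ch:koszul}

In this chapter we apply the construction to $n+2$ consecutive line bundles on a projective scheme $Z$ of dimension $n$. We write $D^b(Z)$ for the bounded derived category of coherent sheaves, and $D^{\leq c}\subset D^b(Z)$ for the complexes with no cohomology in degrees above $c$.

\begin{definition}
A very ample line bundle $\cO(1)$ on $Z$ is \emph{admissible} if
\begin{enumerate}
\item the ring $B=\bigoplus_{j\geq0}H^0(Z,\cO(j))$ is Koszul, with $B_0=k$;
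\item $H^p(Z,\cO(j))=0$ unless $p=0$ and $j\geq0$, or $p=n$ and $j\leq0$.
\end{enumerate}
\end{definition}

For $Z$ as in Theorem \ref{thm:intro1}, every sufficiently high power of an ample line bundle is admissible. Condition (1) is Backelin's theorem that high Veronese subrings are Koszul \cite{Bac}. Condition (2) holds for $j>0$ by Serre vanishing, for $j<0$ by \cite[Theorem III.7.6]{Har}, and for $j=0$ by assumption.

Fix an admissible $\cO(1)$. By (2), the objects $E_i=\cO(i)$ for $0\leq i\leq N$ define a cycle $\bL$. Our goal is the following.

\begin{theorem}\label{thm:main}
Let $(\cA,W)$ be the mirror of $\bL$.
\begin{enumerate}
\item $H$ is Koszul. Hence $\cA$ is Koszul, of global dimension at most $n+2$.
\item $\cF^{\bL}:D^b(Z)\to\MF(\cA,W)$ is an equivalence, and $W\neq0$.
\end{enumerate}
\end{theorem}

\section{Generators and relations}

Let $\{s_\alpha\}$ be a basis of $B_1$, and let $x^{(i)}_\alpha$ be the dual arrows from $i$ to $i+1$, for $0\leq i\leq n$. If $\omega$ is the dualizing sheaf, then $H^n(\cO(-j))^*=H^0(\omega(j))$. So there is a closing arrow $z(u)$ depending linearly on $u\in H^0(\omega(n+1))$. The Maurer-Cartan relations are
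\begin{equation}\label{eq:relations}
\begin{gathered}
\sum_{\alpha,\beta}\lambda(s_\alpha s_\beta)\,x^{(i+1)}_\beta x^{(i)}_\alpha=0\qquad(\lambda\in B_2^*,\ 0\leq i<n),\\
\sum_\alpha z(s_\alpha v)\,x^{(n)}_\alpha=0,\qquad \sum_\alpha x^{(0)}_\alpha\,z(s_\alpha v)=0\qquad(v\in H^0(\omega(n))).
\end{gathered}
\end{equation}

Put $E=\bigoplus_{i=0}^N\cO(i)$ and
\[
\Lambda=\End(E),\qquad M=\Ext^n(E,E).
\]
Then $H=\Lambda\oplus M$ with $M^2=0$. The algebra $\Lambda$ is directed, so it has finite global dimension. We work with right $\Lambda$-modules, and write $P_i=e_i\Lambda$ and $\Sigma_i$ for the projective and the simple module at the vertex $i$. There are adjoint functors
\[
F=-\Lotimes_\Lambda E:D^b(\Lambda)\to D^b(Z),\qquad G=\RHom(E,-):D^b(Z)\to D^b(\Lambda),
\]
with $F(P_i)=\cO(i)$. The complex of bimodules $\RHom(E,E)$ has cohomology $\Lambda$ in degree $0$ and $M$ in degree $n$. Therefore the functor
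\[
I=-\Lotimes_\Lambda M[-N]
\]
fits with the unit of the adjunction into a natural exact triangle
\begin{equation}\label{eq:unit}
IU\xrightarrow{\ \sigma_U\ }U\longrightarrow GFU\longrightarrow IU[1].
\end{equation}

\section{Resolution of the diagonal}

Let $K_j\subset B_1^{\otimes j}$ be the spaces in the Koszul resolution $K_j\otimes B(-j)$ of $k$. Sheafifying this resolution gives exact sequences of vector bundles
\begin{equation}\label{eq:R}
0\to R_j\to K_j\otimes\cO\to K_{j-1}\otimes\cO(1)\to\cdots\to\cO(j)\to0,
\end{equation}
which define $R_j$ for $0\leq j\leq N$. We use the same definition for all $j$ in the next lemma and its proof only. The lemma is due to Kawamata \cite[Section 3]{Kaw}. We recall his argument, which works for schemes over any field.

\begin{lemma}\label{lem:diag}
For every $l\geq0$ there is an exact sequence
\begin{equation}\label{eq:RB}
0\to R_l\to R_{l-1}\otimes B_1\to\cdots\to R_0\otimes B_l\to\cO(l)\to0 .
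\end{equation}
The induced complex $\cdots\to R_j\boxtimes\cO(-j)\to\cdots\to\cO\boxtimes\cO\to\cO_\Delta\to0$ on $Z\times Z$ is exact.
\end{lemma}

\begin{proof}
Consider the double complex with terms $\cO(q)\otimes K_p\otimes B_r$, where $p,q,r\geq0$ and $p+q+r=l$. One differential multiplies the first tensor factor of $K_p$ into $\cO(q)$, and the other multiplies the last factor into $B_r$. The homology of the second is $\cO(l)$, at $p=r=0$, because $B$ is Koszul. The homology of the first is $R_{l-r}\otimes B_r$, at $q=0$, by \eqref{eq:R}. This gives \eqref{eq:RB}. The direct sum over $l$ is an exact complex of graded $\cO_Z\otimes B$-modules, and its sheafification on $Z\times Z$ is the second complex.
\end{proof}

We draw three consequences. First, truncating the Koszul resolution gives the minimal resolution
\[
0\to K_a\otimes P_0\to\cdots\to K_1\otimes P_{a-1}\to P_a\to\Sigma_a\to0 .
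\]
Hence the objects $X_a=\Sigma_a[-a]$, for $0\leq a\leq N$, satisfy
\begin{equation}\label{eq:base}
FX_a\cong R_a,\qquad \Hom^q(X_a,X_b)=0\quad\text{for } q\neq0 .
\end{equation}
So $X=\bigoplus_{a=0}^N X_a$ is a tilting object of $D^b(\Lambda)$.

Second, the sequences \eqref{eq:RB} for $l\leq N$, twisted by $\cO(-N)$, form a resolution of $E^\vee$ as a sheaf of right $\Lambda$-modules:
\begin{equation}\label{eq:Evee}
0\to R_N(-N)\otimes P_0\to\cdots\to R_1(-N)\otimes P_{N-1}\to R_0(-N)\otimes P_N\to E^\vee\to0 .
\end{equation}

Third, the functor $FG$ has Fourier-Mukai kernel $\cD=E^\vee\boxtimes^{\mathbf L}_\Lambda E$, and the counit is induced by the evaluation map $\cD\to\cO_\Delta$. By \eqref{eq:Evee}, $\cD$ has terms $R_j(-N)\boxtimes\cO(N-j)$ for $0\leq j\leq N$. These are the first $d$ terms of the resolution in Lemma \ref{lem:diag}, twisted by $\cO(-N)\boxtimes\cO(N)$. We obtain an exact triangle
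\begin{equation}\label{eq:kernel}
\cD\to\cO_\Delta\to\cP[d]\to\cD[1]
\end{equation}
in which $\cP$ is a coherent \emph{sheaf}. Let $T$ be the functor with kernel $\cP[d]$, so that there are exact triangles $FGY\to Y\to TY\to FGY[1]$.

\begin{lemma}\label{lem:bounds}
Let $Y\in D^{\leq0}$ and $U\in D^b(\Lambda)$.
\begin{enumerate}
\item $\Hom^q(GY,X_b)=0$ for all $q\leq0$ and $0\leq b\leq N$.
\item $TY\in D^{\leq-2}$. If $Y$ is a sheaf of finite length, then $TY\in D^{\leq-d}$.
\item $FIU\cong TFU[-2]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{eq:Evee}, $GY$ is an iterated extension of the objects
\[
R\Gamma(Y\otimes R_j(-N))\otimes P_{N-j}[j].
\]
Only the one with $j=N-b$ has morphisms to shifts of $\Sigma_b$. Thus
\[
\Hom^q(GY,X_b)\cong H^{N-q}(Z,Y\otimes R_{N-b}(-N))^*.
\]
This vanishes for $q\leq0$, since $N>\dim Z$.

(2) The complex $p_1^*Y\Lotimes\cP[d]$ lies in degrees $\leq-d$. Its direct image under $p_2$ lies in degrees $\leq n-d=-2$. If $Y$ has finite support, there are no higher direct images.

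(3) The composite $FU\to FGFU\to FU$ is the identity. The cone of the first map is $FIU[1]$, and the cone of the second is $TFU$. The octahedral axiom gives $TFU\cong FIU[2]$.
\end{proof}

\section{Koszulity}

We can now prove the key estimate. Its two halves are proved together, since the first is needed to propagate the second.

\begin{prop}\label{prop:key}
For every $r\geq0$,
\[
FI^rX\in D^{\leq0}\qquad\text{and}\qquad\Hom^q(I^rX,X)=0\quad\text{for } q<0 .
\]
\end{prop}

\begin{proof}
The case $r=0$ is \eqref{eq:base}. Suppose both statements hold for $U=I^rX$. Then $FIU\in D^{\leq0}$ by parts (2) and (3) of Lemma \ref{lem:bounds}. The triangle \eqref{eq:unit} gives an exact sequence
\[
\Hom^q(U,X)\to\Hom^q(IU,X)\to\Hom^{q+1}(GFU,X).
\]
For $q<0$ the left term vanishes by assumption. The right term vanishes by Lemma \ref{lem:bounds}(1), applied to $Y=FU$.
\end{proof}

It remains to relate these groups to $H$. We regard $\Lambda$-modules as $H$-modules through the projection $H\to\Lambda$.

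\begin{lemma}\label{lem:ext}
The weights occurring in $\Ext^*_H(\Sigma_a,\Sigma_b)$ have the form $w=a-b+rd$ with $r\geq0$. The weight $w$ part of $\Ext^p_H(\Sigma_a,\Sigma_b)$ is isomorphic to $\Hom^{p-w}(I^rX_a,X_b)$. On the parts with $p=w$, the Yoneda product of $f:I^rX\to X$ and $g:I^sX\to X$ is $f\circ I^r(g)$.
\end{lemma}

\begin{proof}
Give $H$ a second grading, with $\Lambda$ in degree $0$ and $M$ in degree $1$. A composable sequence of elements from the vertex $b$ to the vertex $a$, of total second degree $r$, has weight $a-b+rd$. This proves the first claim.

We work in the derived category of $H$-modules with this second grading. Let $\langle1\rangle$ raise it by one, and put $\Theta=\langle1\rangle[d]$. The weight $w$ part of $\Ext_H^p(\Sigma_a,\Sigma_b)$ is then $\Hom^{p-w}_H(X_a,\Theta^rX_b)$.

Tensoring $U\in D^b(\Lambda)$ with $0\to M\langle1\rangle\to H\to\Lambda\to0$ gives a natural exact triangle
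\[
U\Lotimes_\Lambda H\longrightarrow U\xrightarrow{\ \kappa_U\ }\Theta IU\longrightarrow U\Lotimes_\Lambda H[1].
\]
Let $U'\in D^b(\Lambda)$. By adjunction, $\Hom^*_H(U\Lotimes_\Lambda H,\Theta^rU')$ equals $\Hom^*_\Lambda(U,U')$ for $r=0$ and vanishes otherwise. Also $\Hom^*_H(\Theta IU,U')=0$, because $\Theta IU$ has a projective resolution generated in positive second degrees. Hence $\Hom^*_H(U,U')=\Hom^*_\Lambda(U,U')$, and for $r\geq1$ composition with $\kappa_U$ gives
\[
\Hom^*_H(IU,\Theta^{r-1}U')\cong\Hom^*_H(U,\Theta^rU').
\]
Let $\kappa^{(r)}:\id\to\Theta^rI^r$ be the $r$-fold iterate of $\kappa$. By induction, $f\mapsto\Theta^r(f)\circ\kappa^{(r)}_U$ is an isomorphism from $\Hom^*_\Lambda(I^rU,U')$ to $\Hom^*_H(U,\Theta^rU')$. The formula for the product follows from the naturality of $\kappa^{(r)}$ with respect to $g$.
\end{proof}

\begin{proof}[Proof of (1) of Theorem \ref{thm:main}]
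The weight $w$ part of $\Ext^p_H(k^\oplus,k^\oplus)$ vanishes for $p<w$, by Lemma \ref{lem:ext} and Proposition \ref{prop:key}. It vanishes for $p>w$ because $H_0$ is semisimple, as one sees from the normalized bar complex.
\end{proof}

We record what this says about $\cA$.

\begin{cor}\label{cor:helixalg}
We have $\Hom^q(I^rX,X)=0$ for $r\geq0$ and $q\neq0$, and
\[
\cA\cong\bigoplus_{r\geq0}\Hom(I^rX,X),\qquad g\cdot f=f\circ I^r(g)\quad\text{for } f\in\Hom(I^rX,X).
\]
Here $\Hom(I^rX_a,X_b)$ corresponds to the paths from $b$ to $a$ with $r$ closing arrows.
\end{cor}

\section{The equivalence}

\begin{proof}[Proof of (2) of Theorem \ref{thm:main}]
The bundles $\cO,\ldots,\cO(n)$ split-generate $\Perf(Z)$ by \cite[Theorem 4]{Orl2}. So $W\neq0$ by Lemma \ref{lem:nonzero}.

It also follows that $E$ is a compact generator of the unbounded derived category of quasi-coherent sheaves. Thus the Yoneda functor identifies that category with the derived category of $\AI$-modules over $H$ \cite{BV,Kel,LH}. Under this identification, the homotopy category of $\fmod H$ consists of the complexes $Y$ for which $\Hom^*(E,Y)$ is finite-dimensional.

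Every object of $D^b(Z)$ has this property. Conversely, for such a $Y$ the space $\Hom^*(\cO(j),Y)$ is finite-dimensional for all $j$. By Beilinson's theorem the direct image of $Y$ in the ambient projective space is bounded and coherent, and therefore so is $Y$. Hence $D^b(Z)\simeq\fmod H$, and Proposition \ref{prop:duality} finishes the proof.
\end{proof}

\chapter{Calabi-Yau varieties as noncommutative hypersurfaces}\label{ch:CY}

In this chapter $Z$ is Calabi-Yau, possibly singular, and $\cO(1)$ is admissible. We fix an isomorphism $\omega\cong\cO$ and keep the notation of Chapter \ref{ch:koszul}.

We first recall the noncommutative projective spaces of Bondal and Polishchuk \cite{BP}. Let $(X_N,\ldots,X_0)$ be a full exceptional collection in a triangulated category with Serre functor $\mathbb{S}$. Extend it to a sequence $(X_i)_{i\in\Z}$ by $X_{i+d}=\mathbb{S}X_i[-N]$. The sequence is a \emph{geometric helix} of period $d$ if $\Hom^*(X_i,X_j)$ is concentrated in degree zero for all $i\geq j$. The basic example is $X_i=\cO(-i)$ on $\bP^N$. In general one views the category as a noncommutative $\bP^N$, with coordinate ring formed by the spaces $\Hom(X_i,X_j)$.

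The results of the chapter are collected in the following theorem.

\begin{theorem}\label{thm:CY}
The mirror $(\cA,W)$ has the following properties.
\begin{enumerate}
\item $\cA$ is a Calabi-Yau algebra of dimension $n+2$. Its relations are the derivatives of order $n$ of the cyclic rotations of the superpotential
\[
\Phi=\sum_{\alpha_0,\ldots,\alpha_n} z(s_{\alpha_0}\cdots s_{\alpha_n})\,x^{(n)}_{\alpha_n}\cdots x^{(0)}_{\alpha_0}.
\]
\item The objects $X_{a+rd}=I^rX_a$ form a geometric helix in $D^b(\Lambda)$. For $i\geq j$, the space $\Hom(X_i,X_j)$ is the span in $\cA$ of the paths of length $i-j$ starting at $j$ modulo $d$.
\item $W$ is not a zero divisor, and the center of $\cA$ is $k[W]$.
\item $R_i:=FX_i$ is a vector bundle on $Z$ for every $i\geq0$. For $i\geq j\geq0$, the space $\Hom(R_i,R_j)$ is the span of the same paths in $\cA/\langle W\rangle$, compatibly with composition.
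\item If $Z$ is smooth, $n\geq3$ and $\mathrm{char}\,k=0$, then $Z\mapsto\Lambda$ induces an isomorphism of deformation functors on local Artin $k$-algebras.
\end{enumerate}
\end{theorem}

For $i\leq N$ the notation $R_i$ agrees with \eqref{eq:R}, by \eqref{eq:base}. One should think of $F$ as restriction from the noncommutative $\bP^{n+1}$ to $Z$, and of \eqref{eq:unit} as the exact sequence of an anticanonical divisor.

\section{The ambient projective space}

By Serre duality, $M\cong\Lambda^*$ as a bimodule. Hence $I[N]$ is the Serre functor of $D^b(\Lambda)$ \cite{Hap}. In particular $I$ is an autoequivalence.

\begin{proof}[Proof of (1) and (2) of Theorem \ref{thm:CY}]
The Serre traces on the summands $H^n(\cO)$ of $H_d$ make $H$ a symmetric algebra. Multiply the trace at the vertex $i$ by $(-1)^{i(d-1)}$. Since $w(d-w)\equiv w(d-1)$ modulo $2$, the new trace is graded symmetric with respect to weight. The resulting isomorphisms $H_w\cong H_{d-w}^*$ identify the Koszul bimodule resolution $\cA\otimes H_\bullet^*\otimes\cA$ of $\cA$ with its dual, shifted by $d$. This is the standard criterion for a Koszul algebra to be $d$-Calabi-Yau; see \cite[Section 6]{BSW}.

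The trace of a product of $d$ elements of $H_1$ is given, up to sign, by the rotations of $\Phi$. The relations of $\cA$ are indexed by $H_2^*\cong H_n$, which is spanned by products of $n$ elements of $H_1$. So they are the derivatives stated in (1).

Part (2) follows from Corollary \ref{cor:helixalg}, after applying a power of $I$ to arrange that $0\leq j\leq N$.
\end{proof}

Serre duality for $D^b(\Lambda)$ also shows that any $d$ consecutive terms of the helix form an exceptional collection, and that $\Hom^*(X_j,X_{j+d})$ is concentrated in degree $N\geq2$. Consequently
\begin{equation}\label{eq:noExt1}
\Hom^1(X_i,X_{j+d})=0\qquad\text{for all } i\geq j .
\end{equation}

\begin{lemma}\label{lem:restriction}
$R_i$ is a vector bundle for $i\geq0$. For $i\geq j\geq0$ there is an exact sequence
\begin{equation}\label{eq:divisor}
0\to\Hom(X_i,X_{j+d})\xrightarrow{\ \sigma_{X_j}\circ\ }\Hom(X_i,X_j)\xrightarrow{\ F\ }\Hom(R_i,R_j)\to0 .
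\end{equation}
\end{lemma}

\begin{proof}
Let $x\in Z$ be a closed point. Since $FX$ is a vector bundle, the space $\Hom^*(X,G\cO_x)=\Hom^*(FX,\cO_x)$ is concentrated in degree zero. So under the tilting equivalence $G\cO_x$ is a module over the directed algebra $\End(X)$. It is therefore an iterated extension of objects $X_a[p]$ with $0\leq a\leq N$ and $p\geq0$. By Corollary \ref{cor:helixalg},
\[
\Hom^q(R_i,\cO_x)=\Hom^q(X_i,G\cO_x)=0\qquad\text{for } q>0 .
\]
The same holds for $q<0$, because $R_i\in D^{\leq0}$ by Proposition \ref{prop:key}. A perfect complex with this property at every closed point is a vector bundle.

Now apply $\Hom(X_i,-)$ to \eqref{eq:unit} with $U=X_j$. The first map in \eqref{eq:divisor} is injective because $\Hom^{-1}(R_i,R_j)=0$. The second is surjective by \eqref{eq:noExt1}.
\end{proof}

\section{The potential and the center}

The potential $W$ was defined by a higher product, while the kernel in \eqref{eq:divisor} is defined by the natural transformation $\sigma$. We identify them by showing that there is only one candidate.

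\begin{lemma}\label{lem:unique}
Let $r\geq1$, and let $u:I^rX\to X$ satisfy $\gamma\circ u=u\circ I^r(\gamma)$ for all $\gamma\in\End(X)$. Then $F(u)=0$. If $r=1$, then $u$ is a scalar multiple of $\sigma_X$.
\end{lemma}

\begin{proof}
Let $Y$ be a sheaf of finite length. Since $FX$ and $FI^rX$ are vector bundles, both $GY$ and $I^{-r}GY$ correspond to $\End(X)$-modules under the tilting equivalence. By the hypothesis on $u$, composition with $u$ is a module homomorphism
\[
\Hom(X,GY)\to\Hom(I^rX,GY)=\Hom(X,I^{-r}GY).
\]
It is thus induced by an element of
\[
\Hom(GY,I^{-r}GY)=\Hom(FI^rGY,Y).
\]

We claim that this group is zero. By Lemma \ref{lem:bounds}(2), $TY\in D^{\leq-d}$ and $T^2Y\in D^{\leq-d-2}$. The triangle $TFGY\to TY\to T^2Y$ then gives $TFGY\in D^{\leq-d}$. By Lemma \ref{lem:bounds}(3), $FIGY\in D^{\leq-n}$. Parts (2) and (3) of the same lemma now give $FI^rGY\in D^{\leq-n}$ for all $r\geq1$. The claim follows, as $n\geq1$.

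So every morphism from $FX$ to a sheaf of finite length vanishes on the image of $F(u)$. Taking $Y=FX\otimes\cO/\mathfrak{m}_x^l$ for all $x$ and $l$, we get $F(u)=0$.

Let $r=1$. As $u$ commutes with the idempotents, it is a sum of maps $u_a:X_{a+d}\to X_a$. By \eqref{eq:divisor}, $u_a=c_a\sigma_{X_a}$ with $c_a\in k$. For $a<N$, choose a nonzero $\gamma:X_{a+1}\to X_a$. The hypothesis and the naturality of $\sigma$ give $(c_a-c_{a+1})\,\sigma_{X_a}\circ I(\gamma)=0$. By the injectivity in \eqref{eq:divisor}, $c_a=c_{a+1}$.
\end{proof}

\begin{proof}[Proof of (3) and (4) of Theorem \ref{thm:CY}]
We use the isomorphism of Corollary \ref{cor:helixalg}. The potential $W$ is central, and it is nonzero by Theorem \ref{thm:main}. So Lemma \ref{lem:unique} gives $W=c\,\sigma_X$ with $c\neq0$. Multiplication by $W$ is then the map $g\mapsto c\,\sigma_X\circ I(g)$, which is injective by \eqref{eq:divisor}.

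A central element $u$ which is homogeneous for the weight is a combination of cycles, so it has weight $rd$ for some $r$. If $r=0$ it is a scalar, because the quiver is connected. If $r\geq1$, then $F(u)=0$ by Lemma \ref{lem:unique}, and so $u=u'W$ by \eqref{eq:divisor}. The element $u'$ is central because $W$ is not a zero divisor. Induction on $r$ proves (3).

For $s\geq0$, the morphism $I^{-s}(\sigma_{I^sX}):IX\to X$ satisfies the hypothesis of Lemma \ref{lem:unique}, by naturality. It is nonzero by \eqref{eq:divisor}. Hence $\sigma_{I^sX}$ is a nonzero multiple of $I^s(W)$. So for every $j\geq0$ the kernel of $F$ in \eqref{eq:divisor} consists exactly of the multiples of $W$. Together with Lemma \ref{lem:restriction}, this proves (4).
\end{proof}

\section{Deformations}

The next statement is a Lefschetz hyperplane theorem for Hochschild cohomology. It does not use the Calabi-Yau condition.

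\begin{prop}\label{prop:lefschetz}
$\HH^p(\Lambda)\cong\Ext^p_{Z\times Z}(\cO_\Delta,\cO_\Delta)$ for $p<n$.
\end{prop}

\begin{proof}
The cone of $\Lambda\to\RHom(E,E)$ is $M[-n]$. So for $p<n$ we have
\[
\HH^p(\Lambda)\cong\Hom^p_{\Lambda^{\mathrm{op}}\otimes\Lambda}(\Lambda,\RHom(E,E)).
\]
Since $\RHom(E,E)=\RHom(E^\vee\boxtimes E,\cO_\Delta)$, adjunction identifies the right side with $\Hom^p(\cD,\cO_\Delta)$. By \eqref{eq:kernel}, this equals $\Ext^p(\cO_\Delta,\cO_\Delta)$ for $p+1<d$.
\end{proof}

\begin{proof}[Proof of (5) of Theorem \ref{thm:CY}]
Let $Z'$ be a deformation of $Z$ over a local Artin $k$-algebra. Since $H^1(\cO)=H^2(\cO)=0$, the bundle $\cO(1)$ extends uniquely to $Z'$. Since $H^1(\cO(j))=0$ for $j\geq0$, its section ring $B'$ is a flat deformation of $B$. In particular $B'$ is quadratic, and we obtain a flat deformation $\Lambda'$ of $\Lambda$.

The deformation $Z'$ can be recovered from $\Lambda'$. The idempotents $e_i$ lift uniquely up to conjugation. Put $U_i=e_{i+1}\Lambda'e_i$. The kernel of the product $U_1\otimes U_0\to e_2\Lambda'e_0$ defines a subscheme of $\bP(U_0)\times\bP(U_1)$. The commutators in this kernel cut out the diagonal, and the remaining equations are the quadrics defining $Z'$. So the map of deformation functors is injective.

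By Proposition \ref{prop:lefschetz} and the Hochschild-Kostant-Rosenberg theorem,
\[
\HH^2(\Lambda)\cong H^2(\cO)\oplus H^1(T_Z)\oplus H^0(\wedge^2T_Z).
\]
The first summand is zero. The last is $H^0(\Omega_Z^{n-2})$, which is zero by Hodge symmetry. Hence the two tangent spaces have the same dimension, and the map between them is bijective. Deformations of $Z$ are unobstructed by the Bogomolov-Tian-Todorov theorem \cite{Kaw92}. So the map of functors is smooth, and in particular surjective.
\end{proof}

\begin{example}\label{ex:elliptic}
Let $Z$ be an elliptic curve and let $\cO(1)$ have degree $e\geq4$, which makes it admissible. The quiver is a triangle with $e$, $e$ and $2e$ arrows. The algebra $\cA$ is the Jacobi algebra of the cubic potential $\Phi$, whose coefficients are the structure constants for multiplying theta functions. Compare the Sklyanin algebras of \cite[Chapter 5]{CHL} and the algebras of \cite{CN1,CN2}.

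A computation with the Euler form of $\Lambda$ shows that $I$ acts on $K_0(\Lambda)=\Z^3$ with trace $3+2e^2(e-3)$. So it has an eigenvalue of absolute value greater than one. By Corollary \ref{cor:helixalg}, $\cA$ has exponential growth, and it is not noetherian by \cite{SZ}.
\end{example}

\chapter{Applications to Fukaya categories}\label{ch:Fuk}

In this chapter we return to the symplectic side. When a cycle consists of Lagrangians, the relations of its mirror count holomorphic triangles, and the potential counts holomorphic $(n+2)$-gons through a marked point. By Theorem \ref{thm:CY}, the first count can determine the second up to one constant.

\section{Recognizing the mirror}

Let $Z$ be Calabi-Yau, with $\cO(1)$ admissible, and let $(\cA,W)$ be its model.

\begin{theorem}\label{thm:recognition}
Let $\cC$ be a split-closed triangulated $\AI$-category which is split-generated by objects $S_0,\ldots,S_{n+1}$. Suppose there are isomorphisms
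\[
\Hom^*(S_i,S_j)\cong H^*(Z,\cO(j-i))\qquad(0\leq i,j\leq n+1)
\]
of graded vector spaces, compatible with composition in cohomology. Then $\{S_i[-i]\}$ is a cycle with mirror $(\cA,cW)$ for some $c\in k$, and its mirror functor is fully faithful. Moreover the following are equivalent.
\begin{enumerate}
\item $c\neq0$.
\item $S_0,\ldots,S_n$ split-generate $\cC$.
\item There is a quasi-equivalence $\cC\simeq\Perf(Z)$ sending $S_i$ to $\cO(i)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $H'$ be the minimal $\AI$-algebra of the objects $S_i[-i]$. Its underlying associative algebra is $H$. So these objects form a cycle, $H'$ is Koszul, and its Maurer-Cartan algebra is $\cA$. Its potential is central of weight $d$, hence equal to $cW$ by Theorem \ref{thm:CY}(3). The Yoneda functor $\cC\to\fmod H'$ is fully faithful, so the mirror functor is fully faithful by Proposition \ref{prop:duality}.

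Statement (3) implies (2) by \cite[Theorem 4]{Orl2}, and (2) implies (1) by Lemma \ref{lem:nonzero}. Suppose that $c\neq0$. Multiplying the closing arrows by $c$ is an automorphism of $\cA$ which takes $W$ to $cW$. We obtain quasi-equivalences
\[
\fmod H'\simeq\MF(\cA,cW)\cong\MF(\cA,W)\simeq\fmod H\simeq D^b(Z).
\]
By the last statement of Proposition \ref{prop:duality}, the equivalence $\fmod H'\simeq\fmod H$ preserves the cohomology of a module at each vertex $i$. This functor is corepresented by $S_i[-i]$ on one side and by $\cO(i)[-i]$ on the other. Hence $S_i$ is sent to $\cO(i)$, and $\cC$ is sent onto $\Perf(Z)$.
\end{proof}

Let $V$ be a symplectic manifold of dimension $2n$ with a $\Z$-graded Fukaya category over $k$, for example over a Novikov field. The next statement holds for any version of the Fukaya category with the following two standard properties. A Lagrangian sphere $S$ which is an object has $\HF^*(S,S)\cong H^*(S^n)$, and Floer cohomology has a nondegenerate Poincar\'e pairing of degree $n$ compatible with products.

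\begin{cor}\label{cor:HMS}
Let $S_0,\ldots,S_{n+1}\in\Fuk(V)$ be Lagrangian spheres such that
\begin{enumerate}
\item for $i<j$, $\HF^*(S_i,S_j)$ is concentrated in degree zero and is isomorphic to $H^0(Z,\cO(j-i))$, compatibly with triangle products;
\item $S_0,\ldots,S_n$ split-generate $\Fuk(V)$.
\end{enumerate}
Then $D^\pi\Fuk(V)\simeq\Perf(Z)$.
\end{cor}

\begin{proof}
By (1) and Poincar\'e duality, $\bigoplus_{i,j}\HF^*(S_i,S_j)$ is concentrated in degrees $0$ and $n$. Its degree zero part is $\Lambda$, and its degree $n$ part is the bimodule $\Lambda^*\cong M$. So it is isomorphic to $H$, and Theorem \ref{thm:recognition} applies.
\end{proof}

\begin{remark}
The number $n+2$ cannot be lowered in general. For an elliptic curve, the cohomology algebra of the two objects $\cO$ and $\cO(1)$ depends only on the degree of $\cO(1)$, and so does not determine the curve.
\end{remark}

\section{Known mirror pairs}

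Transporting the cycle $\bL$ through a mirror equivalence and applying Theorems \ref{thm:main} and \ref{thm:CY}, we obtain the following.

\begin{cor}\label{cor:known}
Suppose that the split-closed derived Fukaya category of $V$, compact or wrapped, is quasi-equivalent to $D^b(Z)$ for a Calabi-Yau scheme $Z$ of dimension $n$. Then it contains a cycle $\bL$ of $n+2$ objects for which the mirror functor $\cF^{\bL}$ is an equivalence onto $\MF(\cA,W)$. The algebra $\cA$ is Koszul and Calabi-Yau of dimension $n+2$, and its center is $k[W]$.
\end{cor}

The hypothesis has been established for projective K3 surfaces by Hacking-Keating \cite{HK}, and for a large class of Batyrev mirror pairs by Ganatra-Hanlon-Hicks-Pomerleano-Sheridan \cite{GHHPS}. The objects of $\bL$ lie in the derived category; we do not claim in general that they are represented by Lagrangian submanifolds.

Singular $Z$ are also useful. The toric boundary of a smooth toric Fano variety of dimension $n+1$ is Calabi-Yau in our sense. Gammage and Shende \cite{GS} identify its derived category with the wrapped Fukaya category of a hypersurface in $(\mathbb{C}^*)^{n+1}$. For $n=1$ these hypersurfaces are punctured tori, whose noncommutative mirrors were built from dimers in \cite[Chapter 10]{CHL}. Corollary \ref{cor:known} provides noncommutative Landau-Ginzburg mirrors for them in every dimension.

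\backmatter

\end{document}
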